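\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ed}{\operatorname{ed}}
\newcommand{\kt}{\tilde{k}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}

\title{Approximate Pattern Matching with One Sample per Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a pattern $P$ of length $w$ and a text $T$ of length $n$, let $k_t$ be the least edit
distance from $P$ to a substring of $T$ that ends at position $t$. Chakraborty, Das and
Kouck\'y showed how to approximate all of $k_1,\dots,k_n$ within a constant factor in time
$O(nw^{3/4})$. They also gave an online algorithm, with an additive error, whose time per
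symbol and extra space are sublinear in $w$.

We give a short proof of both results from a single algorithm. It draws one block from each
group of consecutive text blocks. That block serves both to locate the alignment of its own
group and to stand in for similar blocks later on. No classification into dense and sparse
blocks, loop over distance thresholds, or recursion is needed. The offline time bound holds
on every run and hides no logarithmic factors. Online, the additive error improves to
$O(w^{6/7})$, and the amortized time and extra space to $O(w^{6/7}\log w)$.
\end{abstract}

\section{Introduction}

Searching a text for inexact copies of a pattern is a basic task in string processing. The
usual measure of inexactness is the \emph{edit distance} $\ed(X,Y)$, which counts the fewest
single-symbol insertions, deletions and substitutions that turn $X$ into $Y$. In
\emph{approximate pattern matching} the input is a pattern $P$ of length $w$ and a text $T$
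of length $n$. For each position $t$ we ask for the least distance $k_t$ between $P$ and a
substring of $T$ ending at $t$. Dynamic programming finds all these numbers in time
$O(nw)$~\cite{Sel80}, and a polynomial improvement would refute the Strong Exponential Time
Hypothesis~\cite{BI15}.

Call $\kt_1,\dots,\kt_n$ a \emph{$(c,\Delta)$-approximation} if
$k_t\le\kt_t\le ck_t+\Delta$ for all $t$, and a \emph{$c$-approximation} if $\Delta=0$.
Our aim is a simple proof of the main theorem of Chakraborty, Das and Kouck\'y~\cite{CDK}.

\begin{theorem}\label{thm:offline}
For an absolute constant $c$, a randomized algorithm running in time $O(nw^{3/4})$ outputs a
$c$-approximation of $k_1,\dots,k_n$ with probability at least $1-1/n^3$.
\end{theorem}

An \emph{online} algorithm knows $P$ and $n$, reads $T$ from left to right, and reports
$\kt_t$ before it sees symbol $t+1$. Its \emph{amortized time} is its total time divided by
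$n$. Its \emph{succinct space} is the number of memory words it uses besides those holding $P$.

\begin{theorem}\label{thm:online}
For an absolute constant $c$, a randomized online algorithm with amortized time and succinct
space $O(w^{6/7}\log w)$ outputs a $(c,O(w^{6/7}))$-approximation of $k_1,\dots,k_n$ with
probability at least $1-1/n^3$.
\end{theorem}

This implies the online theorem of~\cite{CDK}, which has additive error $w^{8/9}$, time
$O(w^{47/54})$ and space $O(w^{53/54})$. (For bounded $w$, use the exact dynamic program.)

The algorithm cuts the text into blocks and collects consecutive blocks into groups. It keeps
a list of \emph{pivots}, which are blocks already compared with the whole pattern. Replacing
each block of a group by its nearest pivot changes the cost of aligning the group by at most
the sum $R$ of the replacement distances. We draw one block of the group, with probability
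proportional to its replacement distance, and make it a pivot. Wherever it fits the pattern
much better than it fits its old pivot, we try to extend the match to the whole group.

Two observations make this work. First, if an optimal alignment pays $K$ on the group, then
the extensions miss it with probability roughly $K/R$. A miss costs $O(R)$, so the expected
loss is $O(K)$. Second, a place in the pattern cannot trigger two extensions at the same
distance scale. The two blocks responsible would be close to each other, whereas the first
was already a pivot when the second was found to be far from all pivots.

\subsection{Related work}

The proof in~\cite{CDK} adapts the edit distance algorithm of Chakraborty, Das, Goldenberg,
Kouck\'y and Saks~\cite{CDGKS}, and refers to that paper for the central part of the
analysis. At each distance threshold it estimates by sampling which blocks are dense and
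clusters those. It then samples again among the sparse blocks and extends their matches. From
these two papers we take the division into a covering phase and a min-cost path phase, the
diagonal extension of a match, and the fact that well-separated pivots have disjoint sets of
matches. Estimating edit distances through a representative also appears in~\cite{BEGHS}.

Andoni~\cite{And18,And20} simplified that framework. His algorithm samples a set of centers
and runs a separate search down a tree of intervals to find the matches that the centers serve
badly. Related algorithms appear in~\cite{GRS,MTW,DKK,Gor}. The closest to ours is the version
of Andoni's scheme given by Das, Kipouridis and Kociumaka~\cite{DKK}. It samples blocks in
proportion to their distance from the nearest center, searches within a width proportional to
that distance times the number of blocks, and charges the unhelpful blocks to the optimal
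alignment. We use all three ideas. Choosing new centers with probability proportional to their
current cost is familiar from online facility location~\cite{Mey} and $k$-means++~\cite{AV}.

What is new here, to our knowledge, is that the search sample also supplies the centers. This
removes the separate center sample and the probabilistic bound on the number of close matches.
Analyzing the expected loss then allows one draw per group and one level of groups. The price
is a large approximation constant, where the papers just cited reach $3+\varepsilon$ or $3$
for two strings.

The exponent $3/4$ is not the best available. Since $k_t$ changes slowly with $t$, one can run
the algorithm of Andoni and Nosatzki~\cite{AN} (see also the recent preprint~\cite{OAI}) at
every $\sqrt w$-th position and treat $k_t\le\sqrt w$ exactly. This gives time
$O(nw^{1/2+\varepsilon}\log n)$, but rests on far harder results. Our proof uses only the
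classical \emph{exact} algorithms in Proposition~\ref{prop:exact}.

\section{Preliminaries}

We work on a RAM with words of at least $\log_2(n+w)$ bits. A symbol occupies one word, and a
uniform integer from a given range can be drawn in constant time. We write $S(x,y]$ for the
substring of $S$ at positions $x+1,\dots,y$. For an integer $z$, let $\cl z$ be the point of
$[0,w]$ nearest to $z$. Note that $|\cl z-j|\le|z-j|$ whenever $j\in[0,w]$.

\paragraph{Edit distance and profiles.}
We use the following standard facts. The function $\ed$ is a metric, and
$\bigl||X|-|Y|\bigr|\le\ed(X,Y)\le\max(|X|,|Y|)$. The distance $\ed(X_1\cdots X_m,Y)$ is the
minimum of $\sum_a\ed(X_a,Y_a)$ over all ways to write $Y=Y_1\cdots Y_m$. Finally,
\begin{equation}\label{eq:shift}
\ed\bigl(P(x,y],P(x',y']\bigr)\le|x-x'|+|y-y'|.
\end{equation}

Let $\delta(X,S)$ be the least distance from $X$ to a possibly empty suffix of $S$. Appending
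a symbol to $X$ or to $S$ changes $\delta(X,S)$ by at most one. Put
\[
D(u,j)=\delta\bigl(P(0,j],T(0,u]\bigr),\qquad \mu_X(j)=\delta\bigl(X,P(0,j]\bigr).
\]
Then $k_t=D(t,w)\le w$, and $D$ and $\mu_X$ are $1$-Lipschitz in each integer argument. We
call $\mu_X$ the \emph{profile} of $X$.

\begin{proposition}\label{prop:window}
If $|X|=b$ and $0\le j\le w$, then $\ed\bigl(X,P(\cl{j-b},j]\bigr)\le2\mu_X(j)$.
\end{proposition}
\begin{proof}
Let $\mu_X(j)=\ed(X,P(x,j])$. Comparing lengths gives
$|x-\cl{j-b}|\le|x-(j-b)|\le\mu_X(j)$. Now apply~\eqref{eq:shift}.
\end{proof}

\begin{proposition}[Classical exact algorithms]\label{prop:exact}\leavevmode
\begin{enumerate}
\item[(a)] \textup{\cite{Sel80}} For $|X|=b$, dynamic programming lists
$\mu_X(0),\dots,\mu_X(w)$ in time $O(bw)$, and finds the distance from $X$ to another string
of length $b$ in time $O(b^2)$. Both use working space $O(b)$.
\item[(b)] \textup{\cite{LV88,LMS}} Given strings of length at most $\ell$ and a threshold
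$k$, one can compute their distance or report that it exceeds $k$ in time
$O(\ell\log\ell+k^2)$ and space $O(\ell)$.
\item[(c)] \textup{\cite{LV89}} Given $k$, all $t$ with $k_t\le k$ can be found, together with
their values $k_t$, in time $O((n+w)(k+\log w))$.
\item[(d)] \textup{\cite{Mye99}} Suppose each text symbol comes with its \emph{mask}, the
$w$-bit vector marking its occurrences in $P$. Then $k_1,\dots,k_n$ can be computed online
with $O(\lceil w/\log n\rceil)$ space and time per symbol.
\end{enumerate}
\end{proposition}

The logarithms in (b) and (c) allow for an arbitrary ordered alphabet. Part (d) is needed only
when $n$ is exponential in a power of $w$.

\section{Offline approximate pattern matching}\label{sec:offline}

If $n<w/2$, then $w/2\le k_t\le w$ for all $t$, and the constant output $w$ proves both
theorems. So assume $n\ge w/2$ from now on. Both theorems will follow from one lemma.

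\begin{lemma}\label{lem:main}
For every integer $1\le g\le w^{1/4}$ there is a randomized online algorithm with the
following properties. On every run it takes total time $O(nw/g)$, uses succinct space
$O(w/g+g^6)$, and outputs numbers $\kt_t\ge k_t$. For each $t$, with probability at least
$1-e^{-4g}$,
\[
\kt_t\le195\,k_t+O(w/g).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:offline}]
Let $g=\lfloor w^{1/4}\rfloor$, and suppose first that $\ln n\le g$. The bound of the lemma
then holds for all $t$ with probability at least $1-ne^{-4g}\ge1-1/n^3$. It gives
$\kt_t=O(k_t)$ whenever $k_t>w/g$. All other $k_t$ are computed exactly by
Proposition~\ref{prop:exact}(c) in time $O(nw^{3/4})$.

If $\ln n>g$, tabulate the masks of the symbols of $P$ in time $O(w^2)=O(n)$, and look up
each text symbol by binary search. Proposition~\ref{prop:exact}(d) then computes all $k_t$
exactly in time $O(nw^{3/4})$.
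\end{proof}

It remains to prove the lemma. Its algorithm uses the parameters
\[
\sigma=\lfloor w/g^4\rfloor,\qquad b=g\sigma,\qquad L=gb,
\]
so that $g^4\sigma\le w<2g^4\sigma$ and $gL\le w/g$. For Theorem~\ref{thm:offline} one may
think of $\sigma=1$, $b=g=w^{1/4}$ and $L=w^{1/2}$. We may assume that $\sigma$ divides $w$.
Otherwise, drop fewer than $\sigma$ symbols from the end of $P$, which changes each $k_t$ by
less than $\sigma\le w/g$, and add $\sigma$ to every output.

A \emph{row} is a multiple of $\sigma$ in $[0,w]$. There are at most $2g^4$ rows. We build a
graph $H$ on the pairs $(u,j)$, where $u\in[0,n]$ is a multiple of $b$ and $j$ is a row. It
has \emph{vertical edges} of cost $\sigma$ between $(u,j)$ and $(u,j+\sigma)$, in both
directions. Its other edges are \emph{shortcuts} $(u,x)\to(v,y)$ with $u<v$ and $x\le y$.
A shortcut is \emph{certified} if its cost is at least $\ed(T(u,v],P(x,y])$.
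Section~\ref{sec:cover} chooses the shortcuts, and Section~\ref{sec:path} reads the answer off
the shortest paths in $H$.

\section{Covering phase}\label{sec:cover}

Cut $T$ into \emph{groups} of length $L$, ignoring an incomplete last group, and cut each
group into $g$ \emph{blocks} of length $b$. Every $g^2$ consecutive groups form an
\emph{epoch}, so a full epoch has $g^4\sigma=\Theta(w)$ symbols.

We keep a list of strings of length $b$, called \emph{pivots}. Each is stored with the values
of its profile on the rows. At the start of each epoch the list is reset to the single string
$P(0,b]$. The groups are handled from left to right. For a group $Z=T(u,u+L]$ with blocks
$X_1,\dots,X_g$ we do the following.

\step{1} For each $a\in\{1,\dots,g\}$, find a pivot $Y_a$ nearest to $X_a$. Let
$r_a=\ed(X_a,Y_a)\le b$ and $R=r_1+\dots+r_g$.

\step{2} For each $a$ and each row $j$, add the \emph{short shortcut}
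\[
\bigl(u+(a-1)b,\ \cl{j-b}\bigr)\to(u+ab,\ j)\qquad\text{of cost}\qquad r_a+2\mu_{Y_a}(j).
\]

\step{3} Draw one index $a$, with probability $r_a/R$ (take $a=1$ if $R=0$). Compute the
profile of $X_a$ and add $X_a$ to the pivots.

\step{4} If the drawn index has $r_a\le8\sigma$, the group is finished. Otherwise let
$\rho\in\{\sigma,2\sigma,4\sigma,\dots\}$ be the number with $8\rho<r_a\le16\rho$. A
\emph{hit} at scale $\rho$ is a multiple $j\in[0,w]$ of $\rho$ with $\mu_{X_a}(j)\le2\rho$.
For each hit $j$, put
\[
x=\cl{j-ab},\qquad y=\cl{j-ab+L},
\]
and run Proposition~\ref{prop:exact}(b) on $Z$ and $P(x,y]$ with threshold $4g\rho$. If it
returns their distance, add the \emph{long shortcut} $(u,x)\to(u+L,y)$ with that cost.

\subsection{Correctness of the covering phase}

All shortcuts are certified. For long ones this is immediate, and for short ones it follows
from the triangle inequality and Proposition~\ref{prop:window} applied to $Y_a$. We now show
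that $H$ can imitate any fixed alignment of a group at a small expected loss.

\begin{lemma}\label{lem:group}
Fix a group $Z=T(u,u+L]=X_1\cdots X_g$ and rows $j_0\le\dots\le j_g$. Let
$c_a=\ed(X_a,P(j_{a-1},j_a])$ and $K=c_1+\dots+c_g$. There is a random variable
$\Lambda\in[0,L]$, determined by the draws up to and including this group, such that:
\begin{enumerate}
\item[(i)] $H$ has a path from $(u,j_0)$ to $(u+L,j_g)$ of cost at most $3K+b+3\Lambda$;
\item[(ii)] $\E[\Lambda\mid\text{draws in earlier groups}]\le32K+16b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on the earlier draws, which fixes $r_1,\dots,r_g$. Call an index $a$ \emph{bad} if
\[
r_a\le16\,(c_a+K/g+\sigma).
\]
Let $\Lambda=R$ if the drawn index is bad, and $\Lambda=0$ otherwise. Then
$\Lambda\le gb=L$, and
\[
\E[\Lambda]=\sum_{a\text{ bad}}r_a\le16\,(K+K+g\sigma)=32K+16b,
\]
which is (ii). For (i), note that comparing lengths gives
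\begin{equation}\label{eq:drift}
|j_a-j_{a-1}-b|\le c_a\qquad(1\le a\le g).
\end{equation}

\emph{Suppose the drawn index is bad.} We cross the blocks one at a time. To cross $X_a$, move
vertically from row $j_{a-1}$ to row $\cl{j_a-b}$, at cost at most $c_a$ by~\eqref{eq:drift},
and take the short shortcut to row $j_a$. Since
$\mu_{Y_a}(j_a)\le\ed(Y_a,P(j_{a-1},j_a])\le r_a+c_a$, the shortcut costs at most $3r_a+2c_a$.
The whole path costs at most $3K+3R=3K+3\Lambda$.

\emph{Suppose the drawn index $a$ is not bad.} Then $r_a>16\sigma$, so Step~4 defines $\rho$,
and $\rho\ge r_a/16>c_a+K/g$. Round $j_a$ down to a multiple $j$ of $\rho$. We have
$\mu_{X_a}(j)\le\mu_{X_a}(j_a)+\rho\le c_a+\rho\le2\rho$, so $j$ is a hit. Let $x,y$ be its
rows from Step~4. Summing~\eqref{eq:drift} over the first $a$ blocks and over the remaining
blocks gives
\[
|j_0-(j_a-ab)|+|j_g-(j_a-ab+L)|\le K.
\]
Hence $\eta:=|x-j_0|+|y-j_g|\le K+2\rho$. As $\ed(Z,P(j_0,j_g])\le K$ and $K<g\rho$,
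inequality~\eqref{eq:shift} yields
\[
\ed(Z,P(x,y])\le K+\eta\le2K+2\rho\le4g\rho.
\]
So the long shortcut $(u,x)\to(u+L,y)$ is added. Together with the vertical moves from $j_0$
to $x$ and from $y$ to $j_g$, it costs at most $K+2\eta\le3K+4\rho\le3K+b$.
\end{proof}

\subsection{Time complexity of the covering phase}

\begin{claim}\label{cl:time}
Whatever the draws, the covering phase spends time $O(w^2/g)$ on each epoch.
\end{claim}

\begin{proof}
An epoch has at most $g^2$ groups, $g^3$ blocks and $g^2+1$ pivots. By
Proposition~\ref{prop:exact}(a), Step~1 takes time $O(g^5b^2)=O(g^7\sigma^2)$, and all the
profiles take time $O(g^2bw)=O(g^3\sigma w)$. Step~2 and the listing of hits take time
$O(g^7)$. Each of these bounds is $O(w^2/g)$, since $g^4\sigma\le w$.

For the tests in Step~4, we show that \emph{within an epoch, no row is a hit twice at the same
scale}. Suppose $j$ is a hit at scale $\rho$ for a drawn block $X$, and later for a drawn
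block $X'$. Then $X$ was a pivot when Step~1 examined $X'$, so $\ed(X,X')>8\rho$. But
Proposition~\ref{prop:window} puts both $X$ and $X'$ within distance $4\rho$ of
$P(\cl{j-b},j]$, a contradiction.

Thus an epoch has at most $2w/\rho$ hits at scale $\rho$, and each costs time
$O(L\log L+g^2\rho^2)$. The scales form a geometric sequence in $[\sigma,b]$, so the total is
\[
O\Bigl(\frac w\sigma\,L\log L+wg^2b\Bigr)=O(wg^2\log w+wg^3\sigma)=O(w^2/g),
\]
where the last step uses $g^3\log w\le w^{3/4}\log w=O(w)$.
\end{proof}

\section{Min-cost paths in the shortcut graph}\label{sec:path}

Let $F(u,j)$ be the least cost of a path in $H$ that starts anywhere on row $0$ and ends at
$(u,j)$. At time $t$ the algorithm outputs
\[
\kt_t=F(u,w)+L,\qquad\text{where } u=L\lfloor t/L\rfloor.
\]
We verify the assertions of Lemma~\ref{lem:main} in turn.

\paragraph{Time and space.}
Shortcuts lead strictly to the right, so $F$ can be computed column by column, starting from
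$F(0,j)=j$. In a new column, give row $0$ the value $0$, and give every other row the best
value offered by an incoming shortcut. Then relax the vertical edges in one upward and one
downward pass. We do this for the $g$ columns of a group as soon as the group has been read
and covered, so the algorithm is online. A column takes time $O(g^4)$, so an epoch takes time
$O(g^7)=O(w^2/g)$. There are $O(n/w)$ epochs. With Claim~\ref{cl:time}, the total time is
$O(nw/g)$.

The pivots and their profiles occupy $O(g^2(b+g^4))=O(w/g+g^6)$ words. Short shortcuts need no
storage, as their costs are read from the profiles. The current group and the exact
subroutines need $O(L)$ words. Finally, $O(g^4)$ words hold the long shortcuts of the group
and three columns of $F$: the one where the group starts, the previous one and the current one.

\paragraph{The output is never too small.}
The function $D$ vanishes on row $0$. Along any edge of $H$ it grows by at most the cost of
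that edge. For vertical edges this is the Lipschitz property. For shortcuts it holds because
they are certified and $D(v,y)\le D(u,x)+\ed(T(u,v],P(x,y])$. Hence $F\ge D$, and
$\kt_t\ge k_u+L\ge k_t$.

\paragraph{The output is rarely too large.}
Fix $t$, and let $u=L\lfloor t/L\rfloor$. A substring attaining $k_u$ has length at most
$w+k_u\le2w$. Round its start up to a multiple $s$ of $L$. Then $T(s,u]$ consists of
$m\le2w/L$ whole groups, and
\[
\ed(T(s,u],P)\le k_u+L\le k_t+2L.
\]
If $m=0$, this says $w\le k_t+2L$, and we are done because $F(u,w)\le w$.

Otherwise cut $P$ into consecutive pieces, one for each block of $T(s,u]$, whose distances to
their blocks sum to at most $k_t+2L$. Round every cut down to a row. By~\eqref{eq:shift}, this
adds at most $2\sigma$ for each of the at most $2w/b$ blocks. Apply Lemma~\ref{lem:group} to
the $q$-th group with these rows, which do not depend on the draws, and write $K_q$ and
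$\Lambda_q$ for its quantities. We have
\begin{equation}\label{eq:sums}
\sum_{q=1}^mK_q\le k_t+2L+4w/g\le k_t+6w/g,\qquad mb\le2w/g.
\end{equation}
The $m$ paths join into a path from $(s,0)$ to $(u,w)$, so
\begin{equation}\label{eq:path}
F(u,w)\le3\sum_qK_q+mb+3\sum_q\Lambda_q.
\end{equation}

Put $\nu_q=32K_q+16b$. Since $e^z\le1+2z$ on $[0,1]$, Lemma~\ref{lem:group}(ii) gives
\[
\E\bigl[e^{\Lambda_q/L}\mid\text{draws in earlier groups}\bigr]
\le1+2\nu_q/L\le e^{2\nu_q/L}.
\]
Taking the groups in turn, we get
$\E\exp\bigl(\sum_q\Lambda_q/L\bigr)\le\exp\bigl(2\sum_q\nu_q/L\bigr)$. By Markov's
inequality, $\sum_q\Lambda_q\le2\sum_q\nu_q+4gL$ with probability at least $1-e^{-4g}$. In
that event, \eqref{eq:sums}, \eqref{eq:path} and $gL\le w/g$ give
\[
\kt_t\le195\sum_qK_q+97mb+12gL+L\le195\,k_t+O(w/g).
\]
This proves Lemma~\ref{lem:main}, and with it Theorem~\ref{thm:offline}.\qed

\section{Online approximate pattern matching}

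The algorithm is already online, so we only need to choose $g$ to balance the two terms of its
space bound.

\begin{proof}[Proof of Theorem~\ref{thm:online}]
Let $g=\lfloor w^{1/7}\rfloor$. The amortized time, succinct space and additive error in
Lemma~\ref{lem:main} are all $O(w^{6/7})$. If $\ln n\le g$, the union bound over $t$ finishes
the proof as before.

If $\ln n>g$, we use the exact algorithm of Proposition~\ref{prop:exact}(d) and generate the
masks on demand. Heapsort the positions of $P$ by their symbols, in a packed array with
$O(\log w)$ bits per entry. The \emph{code} of a symbol of $P$ is the first index of this array
that points to it, and it can be found by binary search. For each of the $O(\log w)$ bit
positions $h$, store the $w$-bit vector $B_h$ of the $h$-th bits of the codes of the $w$
pattern symbols. This preprocessing takes time $O(w\log w)=O(n\log w)$ and uses $O(w\log w)$
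bits.

A text symbol absent from $P$ has mask zero. The mask of any other symbol is the bitwise AND
over $h$ of $B_h$ or its complement, according to whether bit $h$ of its code is $1$ or $0$.
So both the space in words and the time per symbol are
$O(\lceil w/\log n\rceil\log w)=O(w^{6/7}\log w)$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{And18} A.~Andoni.
Simpler constant-factor approximation to edit distance problems. Manuscript, 2018.
\url{https://www.cs.columbia.edu/~andoni/papers/edit/edit3.pdf}.

\bibitem{And20} A.~Andoni.
Simple constant-factor approximation to edit distance. Manuscript, 2020.
\url{https://www.cs.columbia.edu/~andoni/papers/edit/simple.pdf}.

\bibitem{AN} A.~Andoni and N.~S. Nosatzki.
Edit distance in near-linear time: it's a constant factor. FOCS 2020. arXiv:2005.07678.

\bibitem{AV} D.~Arthur and S.~Vassilvitskii.
$k$-means++: the advantages of careful seeding. SODA 2007.

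\bibitem{BI15} A.~Backurs and P.~Indyk.
Edit distance cannot be computed in strongly subquadratic time (unless SETH is false).
STOC 2015.

\bibitem{BEGHS} M.~Boroujeni, S.~Ehsani, M.~Ghodsi, M.~Hajiaghayi and S.~Seddighin.
Approximating edit distance in truly subquadratic time: quantum and MapReduce. SODA 2018.

\bibitem{CDGKS} D.~Chakraborty, D.~Das, E.~Goldenberg, M.~Kouck\'y and M.~Saks.
Approximating edit distance within constant factor in truly sub-quadratic time.
FOCS 2018. arXiv:1810.03664.

\bibitem{CDK} D.~Chakraborty, D.~Das and M.~Kouck\'y.
Approximate online pattern matching in sub-linear time. arXiv:1810.03551, 2018; FSTTCS 2019.

\bibitem{DKK} D.~Das, E.~Kipouridis and T.~Kociumaka.
Metric weighted edit distance: $(3+\varepsilon)$-approximation in
$\widetilde O_\varepsilon(N^{1.6})$ time. arXiv:2609.20796, 2026.

\bibitem{GRS} E.~Goldenberg, A.~Rubinstein and B.~Saha.
Does preprocessing help in fast sequence comparisons? STOC 2020.

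\bibitem{Gor} E.~Gorbachev.
Edit distance approximation: subquadratic factor three and Monge approximation schemes.
arXiv:2610.01311, 2026.

\bibitem{LMS} G.~M. Landau, E.~W. Myers and J.~P. Schmidt.
Incremental string comparison. \emph{SIAM J. Comput.} 27(2):557--582, 1998.

\bibitem{LV88} G.~M. Landau and U.~Vishkin.
Fast string matching with $k$ differences. \emph{J. Comput. Syst. Sci.} 37(1):63--78, 1988.

\bibitem{LV89} G.~M. Landau and U.~Vishkin.
Fast parallel and serial approximate string matching.
\emph{J. Algorithms} 10(2):157--169, 1989.

\bibitem{MTW} E.~Mader, B.~Tavasoli and J.~Wang.
A strongly subquadratic $(3+\varepsilon)$-approximation for weighted edit distance over
arbitrary metrics. arXiv:2609.14873, 2026.

\bibitem{Mey} A.~Meyerson. Online facility location. FOCS 2001.

\bibitem{Mye99} G.~Myers.
A fast bit-vector algorithm for approximate string matching based on dynamic programming.
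\emph{J. ACM} 46(3):395--415, 1999.

\bibitem{OAI} OpenAI.
An almost-linear approximation scheme for edit distance. Preprint, 2026.
\url{https://github.com/openai/math}.

\bibitem{Sel80} P.~H. Sellers.
The theory and computation of evolutionary distances: pattern recognition.
\emph{J. Algorithms} 1(4):359--373, 1980.

\end{thebibliography}
\end{document}
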